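\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\spn}{sp}

\title{Ramsey-Tur\'an densities and finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ramsey-Tur\'an density $\varrho_p(q)$ is the largest asymptotic edge density of a $K_q$-free graph in which every vertex set of linear size contains a $K_p$. We show that the old problem of determining $\varrho_p(q)$ depends on the existence of finite geometries. For large $k$, we prove that $\varrho_{k^3}(k^3+k^2+2k)=\frac{k+1}{k(k+2)}$ if $k$ is a prime power, and that the density is strictly smaller if there is no projective plane of order $k$. For the next clique, the analogous value is attained if and only if a certain orthogonal array exists.

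Consequently, the weighted Tur\'an upper bound on $\varrho_p(q)$ is not always sharp, and no algebraic formula with finitely many congruence cases gives $\varrho_p(q)$. The proofs use the Regularity Lemma, an exact weighted Tur\'an-type result and a multipartite Bollob\'as-Erd\H{o}s construction.
\end{abstract}

\section{Introduction}

\subsection{History}

For a graph $G$, let $\alpha_p(G)$ be the largest size of a vertex set that spans no $K_p$. Let $\RT_p(n,K_q,x)$ be the largest number of edges of a $K_q$-free graph $G$ on $n$ vertices with $\alpha_p(G)\le x$. For $q>p\ge2$, the \emph{Ramsey-Tur\'an density} is
\[
\varrho_p(q)\coloneqq\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\RT_p(n,K_q,\delta n)}{\binom n2}.
\]

\begin{problem}[\cite{EHSSS,EHSS}]\label{main problem}
Determine $\varrho_p(q)$.
\end{problem}

The case $p=2$ was solved by Erd\H{o}s and S\'os~\cite{ES} for odd $q$, by Szemer\'edi~\cite{Sz} and Bollob\'as and Erd\H{o}s~\cite{BE} for $q=4$, and by Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} for all even $q$. In general, write $q=pt+r+1$ with $0\le r<p$. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} conjectured that $\varrho_p(q)$ equals
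\[
\varrho_p^*(q)\coloneqq\frac{(t-1)(2p-r)+r}{t(2p-r)+r}.
\]
We list the main results on this conjecture.

\medskip
\noindent$\bullet$ It holds for $r=0$, and its upper bound holds for $t=1$ and $r\le4$, see~\cite{EHSSS}.

\medskip
\noindent$\bullet$ Balogh and Lenz~\cite{BL} proved that $\varrho_p(p+2)>0$.

\medskip
\noindent$\bullet$ Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} used complex spheres to show that $\varrho_p(q)\ge\varrho_p^*(q)$ for $r\le p/2$. They proved equality for $r=1$ and $p\in\{3,4\}$.

\medskip
\noindent$\bullet$ The same authors disproved the conjecture. If $p$ and $s$ are powers of two, $m$ is even, $m(m-2)\le s\le m^2$ and $p\ge s^{m-1}$, then $\varrho_p(p+s+m-1)=\frac sp\left(1-\frac1m\right)$. For $m>2$ this exceeds the predicted value.

\medskip
Upper bounds usually come from a weighted Tur\'an problem for the cluster graph. We recall the version of Balogh, Brada\v{c} and Lidick\'y~\cite{BBL}, as formulated by Hou, Wang and Yin~\cite{HWY}. Take a complete graph with edge weights $d_{ab}\in(0,1]$ and order its vertices. For each vertex, start with $z=p$ and replace $z$ by $\lceil zd\rceil$ as $d$ runs through the weights of its edges to later vertices. The sum of the final values of $z$ is the order of a clique that can be embedded. Let $\pi_p(q)$ be the supremum of $\sum_{a\ne b}d_{ab}x_ax_b$ over all probability vectors $x$ and all weighted graphs in which every ordering gives a sum less than $q$. Then $\varrho_p(q)\le\pi_p(q)$.

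The counterexamples leave two natural ways in which Problem~\ref{main problem} might still have a simple answer. The bound $\pi_p(q)$ might always be sharp, or $\varrho_p^*(q)$ might be replaced by another formula of the same kind. We rule out both.

\subsection{Main Results}

We determine $\varrho_p(q)$ in new infinite families, where $r$ has order $p^{2/3}$. In these families the answer depends on which finite geometries exist.

\begin{theorem}\label{plane theorem}
For every sufficiently large integer $k$,
\[
\varrho_{k^3}(k^3+k^2+2k)\le\frac{k+1}{k(k+2)}.
\]
Equality holds if $k$ is a prime power. The inequality is strict if there is no projective plane of order $k$.
\end{theorem}

For the next clique we characterize equality completely. A \emph{$(c,k)$-array} is a $k^3\times c$ array over $k$ symbols such that, in any three columns, every triple of symbols occurs in exactly one row. This is an orthogonal array of strength three and index one.

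\begin{theorem}\label{array theorem}
For every sufficiently large integer $k$,
\[
\varrho_{k^3}(k^3+k^2+2k+1)\le\frac{k+2}{k(k+3)},
\]
with equality if and only if a $(k+2,k)$-array exists.
\end{theorem}

\begin{corollary}\label{no formula}
(i) There are infinitely many pairs $(p,q)$ with $\varrho_p(q)<\pi_p(q)$.\\
(ii) There is no positive integer $M$ such that, in the range $p<q\le2p$, the density $\varrho_p(q)$ agrees with a semialgebraic function of $(p,q)$ on each residue class of $(p,q)$ modulo $M$.
\end{corollary}

\noindent\textbf{Remark. }Both alternatives occur infinitely often in each theorem.

\medskip
\noindent$\bullet$ \textit{Theorem~\ref{plane theorem}:} Bruck and Ryser~\cite{BR} proved that there is no projective plane of order $k$ if $k\equiv1,2\pmod4$ and $k$ is not a sum of two squares. If the prime power conjecture for projective planes is true, then for large $k$ equality holds exactly for prime powers.

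\medskip
\noindent$\bullet$ \textit{Theorem~\ref{array theorem}:} Bush~\cite{Bush} proved that a $(k+2,k)$-array exists when $k$ is a power of two, and that none exists when $k\ge3$ is odd.

\section{Preliminaries}

\subsection{Definitions and Notation}

For disjoint vertex sets $A,B$ of a graph, $d(A,B)$ is the edge density between them, and $N(A,B)$ is the set of vertices in $B$ adjacent to all of $A$. Sums over $a\ne b$ run over ordered pairs. Logarithms have base $2$. In statements about large $k$, asymptotic notation refers to $k\to\infty$. For nonempty $P\subseteq\Z_k$, let $\spn(P)$ be the smallest number of elements in a cyclic interval containing $P$.

Fix $p$. A \emph{system} $\cS$ of order $m$ assigns to every two distinct $a,b\in[m]$ a weight $d_{ab}=d_{ba}\in[0,1]$ and a random set $T_{ab}\subseteq[p]$ such that
\[
\P[i\in T_{ab}]\ge d_{ab}\qquad\text{for every }i\in[p].
\]
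We put $d_{aa}=0$ and take the random sets to be independent. Let $\cF_{ab}$ be the family of values that $T_{ab}$ takes with positive probability. For $B\subseteq[m]\setminus\{a\}$, let
\[
\kappa_a(B)\coloneqq\max\Big\{\Big|\bigcap_{b\in B}F_b\Big|:F_b\in\cF_{ab}\text{ for all }b\in B\Big\},
\]
where $\kappa_a(\emptyset)=p$. Taking the expected size of $\bigcap_{b\in B}T_{ab}$ gives
\begin{equation}\label{first moment}
\kappa_a(B)\ge\Big\lceil p\prod_{b\in B}d_{ab}\Big\rceil.
\end{equation}
Define
\[
\omega(\cS)\coloneqq\max_{a_1,\dots,a_m}\sum_{j=1}^m\kappa_{a_j}(\{a_1,\dots,a_{j-1}\})
\qquad\text{and}\qquad
\lambda(\cS)\coloneqq\max_x\sum_{a\ne b}d_{ab}x_ax_b,
\]
where the maxima are over the orderings of $[m]$ and the probability vectors $x$, respectively.

A system is \emph{reduced} if $d_{ab}>0$ for all $a\ne b$ and some maximizing vector $x$ has no zero entry. For this vector, Lagrange multipliers give
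\begin{equation}\label{stationary}
\sum_b d_{ab}x_b=\lambda(\cS)\qquad\text{for every }a.
\end{equation}
Every system has a reduced subsystem with the same $\lambda$. Indeed, following Motzkin and Straus~\cite{MS}, restrict it to the support of a maximizing vector with minimal support. If $d_{ab}=0$ for two indices of this support, then the form changes linearly when mass moves between them, so one of them can be removed. Passing to a subsystem does not increase $\omega$.

\subsection{Tools}

We use Szemer\'edi's Regularity Lemma~\cite{Reg} and the embedding lemma for cliques in their standard forms. We also use the following consequence of Gaussian isoperimetry.

\begin{lemma}[see \cite{Ledoux}]\label{concentration}
For all $\delta>0$ and $p\ge2$ there is an $R>1$ such that, in every dimension, if a set $Y$ has standard Gaussian measure at least $\delta/2$, then the set of points at distance less than $R-1$ from $Y$ has measure greater than $1-1/p$.
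\end{lemma}

The next lemma prevents unwanted cliques inside the parts of our construction. Random sparsification was used for this purpose by Balogh and Lenz~\cite{BL}.

\begin{lemma}\label{sparse}
Let $p\ge2$, let $\eta>0$, and let $n$ be sufficiently large. There is a family $\mathcal E$ of ordered $p$-tuples of distinct elements of $[n]$ with the following properties.\\
(i) Two tuples share at most one element, and no three tuples meet pairwise in three distinct elements.\\
(ii) The family $\mathcal E$ meets $U_1\times\dots\times U_p$ whenever $|U_1|,\dots,|U_p|\ge\eta n$.
\end{lemma}

\begin{proof}
Choose $\lceil8(p+1)\eta^{-p}n\rceil$ members of $[n]^p$ independently and uniformly. By Chernoff's bound, a given product as in (ii) contains fewer than $4(p+1)n$ of them with probability at most $e^{-(p+1)n}$. There are at most $2^{pn}$ products. The expected number of tuples with a repeated entry, and of pairs and triples violating (i), is bounded independently of $n$. So with high probability we obtain $\mathcal E$ by deleting at most $n$ tuples.
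\end{proof}

The cross edges of our construction will be controlled by the following fact. Let $k\ge3$, let $\zeta\coloneqq e^{2\pi\sqrt{-1}/k}$, and let $C\coloneqq\{z\in\C\setminus\{0\}:0<\arg z<2\pi/k\}$.

\begin{lemma}\label{sector}
Let $P,Q\subseteq\Z_k$ have at least two elements each. Suppose that there are $u_i,v_j\in\C$ with $\zeta^{i-j}(u_i+v_j)\in C$ for all $i\in P$ and $j\in Q$. Then $\spn(P)+\spn(Q)\le k/2+3$.
\end{lemma}

\begin{proof}
Suppose that a convex combination $\sum_{i\in P}c_i\zeta^i$ vanishes. Since $C$ is convex, we get $\zeta^{-j}\sum_ic_i\zeta^iu_i\in C$ for every $j\in Q$. This is impossible, as the sets $\zeta^jC$ are disjoint. Hence $\{\zeta^i:i\in P\}$ lies in an open half-circle, and the same argument applies to $Q$.

We may translate $P$ and $Q$, at the cost of multiplying all $u_i,v_j$ by a common power of $\zeta$. So assume that $\{0,s\}\subseteq P\subseteq\{0,\dots,s\}$ and $\{0,t\}\subseteq Q\subseteq\{0,\dots,t\}$, where $1\le s,t<k/2$. It suffices to exclude $s+t\ge k/2+1$.

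Measure angles in units of $2\pi/k$. Then $M_{ij}\coloneqq u_i+v_j$ has argument in $j-i+(0,1)$. Consider the direction with argument $(t-s+1)/2$. Both $M_{00}$ and $M_{st}$ make an angle less than $(|s-t|+1)/2<k/4$ with it. The arguments of $M_{0t}$ and $M_{s0}$ differ from it by amounts strictly between $(s+t-1)/2\ge k/4$ and $(s+t+1)/2\le3k/4$. Thus the first two numbers have positive projections on this direction and the last two have negative projections. This contradicts $M_{00}+M_{st}=M_{0t}+M_{s0}$.
\end{proof}

\subsection{A Weighted Tur\'an-type Result}

For our parameters, the weighted problem has a unique optimum. The trade-off between the number of parts and the largest weight appears in~\cite{LRSS}. Here we also need the third term in the definition of $\omega$.

\begin{lemma}\label{weighted}
Let $k$ be sufficiently large, $p=k^3$ and $m\in\{k+2,k+3\}$. Let $\cS$ be a reduced system with
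\[
\omega(\cS)\le k^3+k^2+k+m-3\qquad\text{and}\qquad\lambda(\cS)\ge\frac1k\Big(1-\frac1m\Big).
\]
Then $\cS$ has order $m$, and $d_{ab}=1/k$ for all $a\ne b$. In particular, $\lambda(\cS)=\frac1k\left(1-\frac1m\right)$.
\end{lemma}

\begin{proof}
Let $h\ge2$ be the order of $\cS$, and let $x$ be a positive maximizing vector. Put
\[
w_{ab}\coloneqq pd_{ab},\qquad W\coloneqq\max_{a,b} w_{ab},\qquad\Lambda\coloneqq p\lambda(\cS),\qquad\ell\coloneqq k^2+m-h.
\]
By \eqref{first moment}, every term in the definition of $\omega(\cS)$ is at least $1$, and $W\le\ell+k-1\le k^2+2k$. Since $k^2-k<\Lambda\le W(1-1/h)$, we have $h\ge3$, $\ell>0$ and $0\le W-\Lambda\le3k$. Orderings that begin with three distinct indices $a,b,e$ give
\begin{equation}\label{triples}
\lceil w_{ab}\rceil+\big\lceil w_{ae}w_{be}/k^3\big\rceil\le\ell+k.
\end{equation}
For $a\ne b$, expand $\sum_ex_e(W-w_{ae})(W-w_{be})\ge0$ and use \eqref{stationary}. We obtain
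\begin{equation}\label{codegree}
\sum_{e\ne a,b}x_ew_{ae}w_{be}\ge\Lambda^2-(W-\Lambda)^2\ge k^4-2k^3-8k^2.
\end{equation}
Hence some $e$ has $w_{ae}w_{be}/k^3>k-3$, and \eqref{triples} yields $w_{ab}\le\ell+2$.

Let $\xi\coloneqq\sqrt{k^2+m}$, so that $k<\xi<m$, and define
\[
g(y)\coloneqq(k^2+m-y)\Big(1-\frac1y\Big)=(\xi-1)^2-\frac{(y-\xi)^2}{y}.
\]
Our assumption on $\lambda(\cS)$ says that $\Lambda\ge g(m)$. With $V\coloneqq\sum_a(x_a-1/h)^2$, we therefore have
\begin{equation}\label{deficit}
\ell V+\sum_{a\ne b}(\ell-w_{ab})x_ax_b=g(h)-\Lambda\le g(h)-g(m)\le\frac9k.
\end{equation}
The left side is at least $-2$. Thus $(h-\xi)^2/h\le3$, which gives $h=(1+o(1))k$ and $\ell=(1+o(1))k^2$.

Call $a$ \emph{light} if $x_a\le2/(3h)$, and let $L$ be the number of light indices. Suppose that $w_{ab}>\ell$. Then \eqref{triples} gives $w_{ae}w_{be}\le k^4-k^3$ for all $e$, so \eqref{codegree} gives $x_a+x_b\le(1+o(1))/k$. Hence $a$ or $b$ is light. It follows that the sum in \eqref{deficit} is at least $-8L/(3h)$, while $\ell V\ge\ell L/(9h^2)\ge L/10$. So $L/20\le9/k$, that is, $L=0$. We conclude that $w_{ab}\le\ell$ for all $a,b$.

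Now every term on the left of \eqref{deficit} is nonnegative. Since $g$ is strictly decreasing on $[\xi,\infty)$, we have $h\le m$. Suppose that $h<m$, so that $\ell-1\ge k^2$. By \eqref{triples}, the pairs with $w_{ab}>\ell-1$ form a triangle-free graph. By the Motzkin-Straus theorem~\cite{MS}, the sum of $x_ax_b$ over these ordered pairs is at most $1/2$. Also $\sum_ax_a^2=1/h+V=o(1)$. The remaining pairs then contribute at least $1/2-o(1)$ to \eqref{deficit}, a contradiction. Hence $h=m$, all terms in \eqref{deficit} vanish, and $w_{ab}=\ell=k^2$ for all $a\ne b$.
\end{proof}

\subsection{Proof Idea of the Main Results}

A weighted cluster graph records how many neighbors a vertex typically has in a copy of $K_p$ from another cluster. A system also records which subsets of this $K_p$ occur as neighborhoods. In Section~\ref{reduction section} we show that Ramsey-Tur\'an graphs give rise to systems. If our upper bound is attained, then Lemma~\ref{weighted} forces equality in \eqref{first moment}. The neighborhoods inside a single $K_p$ then have the intersection pattern of a finite geometry, which we recover in Section~\ref{geometry section}.

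Conversely, given an array, we use its rows to rotate the points of a multipartite complex Bollob\'as-Erd\H{o}s graph. Lemma~\ref{sector} turns a clique of this graph into a family of sets of rows. In Section~\ref{label section} we bound the total size of such a family, and in Section~\ref{construction section} we build the graph.

\section{Proofs of the Main Results}

\subsection{From graphs to systems}\label{reduction section}

\begin{proposition}\label{reduction}
For all $q>p\ge2$ there is a reduced system $\cS$ with $\omega(\cS)<q$ and $\lambda(\cS)\ge\varrho_p(q)$.
\end{proposition}

\begin{proof}
Fix $0<\gamma<1/2$ and let $N\coloneqq q2^{q2^p}$. Put $\theta_{N+1}\coloneqq\gamma$, and $\theta_i\coloneqq\theta_{i+1}^{q+1}$ for $0\le i\le N$. Choose
\[
0<1/n\ll\delta\ll\epsilon\ll\theta_0
\]
and an $n$-vertex $K_q$-free graph $G$ with $\alpha_p(G)\le\delta n$ and $e(G)\ge(\varrho_p(q)-\gamma)n^2/2$.

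Take an $\epsilon$-regular partition of $G$ with at least $1/\epsilon$ clusters. Weight each $\epsilon$-regular pair of density at least $\gamma$ by its density, and every other pair by $0$. Choosing a maximizing vector of minimal support, we obtain clusters $V_1,\dots,V_m$, pairwise $\epsilon$-regular with density at least $\gamma$, and a probability vector $x$ with
\[
\sum_{a\ne b}d(V_a,V_b)x_ax_b\ge\varrho_p(q)-3\gamma.
\]
By the embedding lemma, $m<q$.

A \emph{box} is a tuple $\mathbf B=(B_1,\dots,B_m)$ of nonempty sets $B_a\subseteq V_a$. It is a \emph{$\mu$-subbox} of a box $\mathbf A$ if $B_a\subseteq A_a$ and $|B_a|\ge\mu|A_a|$ for every $a$. Let $a\in[m]$, and let $\Pi$ be a set of pairs $(b,I)$ with $b\ne a$ and $I\subseteq[p]$. A clique $v_1,\dots,v_p$ in $B_a$ \emph{$\theta$-realizes} $(a,\Pi)$ in $\mathbf B$ if
\[
|N(\{v_i:i\in I\},B_b)|\ge\theta|B_b|\qquad\text{for all }(b,I)\in\Pi.
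\]
Let $\cK(\mathbf B,\theta)$ be the set of pairs $(a,\Pi)$ that are $\theta$-realized in $\mathbf B$. It has at most $N$ elements.

\begin{claim}\label{stable box}
There are $\theta\in[\theta_0,\gamma]$ and a $\theta_0$-subbox $\mathbf A$ of $(V_1,\dots,V_m)$ such that $\cK(\mathbf B,\theta)$ is the same set $\cK$ for all $\theta^q$-subboxes $\mathbf B$ of $\mathbf A$.
\end{claim}

\begin{proof}
Start with $\mathbf A^0=(V_1,\dots,V_m)$. Since $\theta_i=\theta_{i+1}^{q+1}$, every $\theta_{i+1}^q$-subbox $\mathbf B$ of $\mathbf A^i$ satisfies $\cK(\mathbf B,\theta_{i+1})\subseteq\cK(\mathbf A^i,\theta_i)$. If the inclusion is strict for some $\mathbf B$, put $\mathbf A^{i+1}=\mathbf B$ and continue. The process stops at some $i\le N$. Take $\mathbf A=\mathbf A^i$ and $\theta=\theta_{i+1}$. Each $A_a$ has relative size at least $\prod_{j=1}^i\theta_j^q=\theta_0/\theta_i\ge\theta_0$ in $V_a$.
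\end{proof}

As $|A_a|>\delta n$, we have $(a,\emptyset)\in\cK$. For each $a$, choose an inclusion-maximal $\Pi_a$ with $(a,\Pi_a)\in\cK$.

Let $A_a'$ consist of the vertices of $A_a$ that have at least $(d(V_a,V_b)-\epsilon)|A_b|$ neighbors in $A_b$ for every $b\ne a$. By regularity, $|A_a'|\ge|A_a|-q\epsilon|V_a|\ge|A_a|/2$. Replacing $A_a$ by $A_a'$ and keeping the other sets therefore gives a $\theta^q$-subbox of $\mathbf A$. Fix a clique $v_1,\dots,v_p$ that $\theta$-realizes $(a,\Pi_a)$ in this subbox.

For a uniformly random $y\in A_b$, consider the random set $\{i:v_iy\in E(G)\}$. Replace each of its values of probability less than $\theta$ by $\emptyset$, and call the result $T_{ab}$. Together with the weights
\[
d_{ab}\coloneqq\max\{0,\ d(V_a,V_b)-2^{p+1}\gamma\},
\]
this defines a system $\cS_\gamma$ with $\lambda(\cS_\gamma)\ge\varrho_p(q)-(2^{p+1}+3)\gamma$. By the maximality of $\Pi_a$, we have $(b,I)\in\Pi_a$ whenever $I$ is contained in a member of $\cF_{ab}$.

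We next show that $\omega(\cS_\gamma)<q$. Take an ordering $a_1,\dots,a_m$. For each $j$ there is a set $I_j$ of size $\kappa_{a_j}(\{a_1,\dots,a_{j-1}\})$ such that $(a_i,I_j)\in\Pi_{a_j}$ for all $i<j$. Start with the box $\mathbf A$ and let $j=m,m-1,\dots,1$. At step $j$, choose a clique that $\theta$-realizes $(a_j,\Pi_{a_j})$ in the current box, and keep its vertices with indices in $I_j$. For every $i<j$, replace the set indexed by $a_i$ by the common neighborhood of these vertices in it. Each set shrinks by a factor of at most $1/\theta$ in a step, so Claim~\ref{stable box} supplies the required clique every time. The vertices kept form a clique of order $\sum_j|I_j|$, which must be less than $q$.

Finally, let $\gamma\to0$ along a sequence on which $m$ and the families $\cF_{ab}$ are constant and all weights and probabilities converge. In the limit the families can only shrink. Hence the limit system has $\omega<q$ and $\lambda\ge\varrho_p(q)$, and we pass to a reduced subsystem.
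\end{proof}

\subsection{From systems to geometries}\label{geometry section}

\begin{proposition}\label{upper}
Let $k$ be sufficiently large, $m\in\{k+2,k+3\}$, $p=k^3$ and $q=k^3+k^2+k+m-2$. Then $\varrho_p(q)\le\frac1k\left(1-\frac1m\right)$. If equality holds and $m=k+2$, then there is a projective plane of order $k$. If equality holds and $m=k+3$, then there is a $(k+2,k)$-array.
\end{proposition}

\begin{proof}
Suppose that $\varrho_p(q)\ge\frac1k\left(1-\frac1m\right)$, and take $\cS$ from Proposition~\ref{reduction}. By Lemma~\ref{weighted}, it has order $m$ and all its weights are $1/k$. This proves the upper bound.

By \eqref{first moment}, in every ordering the terms defining $\omega(\cS)$ are at least $k^3,k^2,k,1,\dots,1$. These numbers already add up to $q-1$. Thus $\kappa_a(B)=k^{3-|B|}$ whenever $|B|\le3$.

Fix $a=m$ and write $T_b=T_{mb}$ and $\cF_b=\cF_{mb}$ for $b\in[m-1]$. For $|B|\le3$, the size of $\bigcap_{b\in B}T_b$ is always at most $k^{3-|B|}$, and its expectation is at least this number. Consequently:
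\begin{itemize}
\item[(A)] For $1\le j\le3$, any $j$ sets from distinct families $\cF_b$ have exactly $k^{3-j}$ common points.
\item[(B)] Every point lies in $T_b$ with probability exactly $1/k$.
\end{itemize}

Fix a member $F$ of one family. For each of the other $m-2$ families $\cF_b$, call the distinct sets $F\cap H$ with $H\in\cF_b$ the \emph{lines of color $b$}. The set $F$ has $k^2$ points and each line has $k$ points. Lines of different colors meet exactly once, and the lines of each color cover $F$.

Let $L\ne L'$ be lines of the same color, and pick $x\in L\setminus L'$. Take one line through $x$ of each of the other $m-3$ colors. These lines meet $L'$ in distinct points, none of which lies on $L$. Hence
\begin{equation}\label{same color}
|L\cap L'|\le k-(m-3).
\end{equation}

\noindent\textit{Case 1: $m=k+3$.} Let $H,H'\in\cF_b$ have a common point $x$. From each of the other $k+1$ families choose a member $F$ containing $x$. By \eqref{same color}, we have $F\cap H=F\cap H'$ for each of them. By (A), the $k+1$ sets $F\cap H$ have size $k$ and meet pairwise only in $x$, so they cover all $k^2$ points of $H$. Therefore $H=H'$. Thus every $\cF_b$ is a partition of $[p]$ into $k$ classes. By (A), these partitions are the columns of a $(k+2,k)$-array.

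\medskip
\noindent\textit{Case 2: $m=k+2$.} We work in a fixed set $F$, which has lines of $k$ colors. By \eqref{same color}, two lines share at most one point. So each point lies on at most $k+1$ lines, and if it lies on $k+1$ lines, then they cover $F$. We show that every color contains a partition of $F$.

Call a point \emph{$b$-double} if it lies on two lines of color $b$. If there is no such point, then the lines of color $b$ partition $F$. Otherwise, let $L$ be a line of color $b$ with a $b$-double point. By (B), we have $\P[F\cap T_b=L]<1/k$. Using (B) again, every $z\in L$ lies on a second line $L_z$ of color $b$. For the same reason, all points of each $L_z$ are $b$-double. The $k$ lines $L_z$ are distinct, so there are at least $k^2-\binom k2>k^2/2$ such points. No point is double for two colors, as it would lie on $k+2$ lines. Hence $b$ is the only color with double points.

Let $y\in F\setminus L$. Each $z\in L$ lies on $k+1$ lines, so it is joined to $y$ by a line. These $k$ lines through $y$ are distinct, and at most $k-1$ of them have a color other than $b$. Thus $y\in L_z$ for some $z$. The $k$ lines $L_z$ therefore cover $F$, and so they partition it.

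We have found $k$ partitions of a set of size $k^2$ such that classes of different partitions meet exactly once. This is equivalent to $k-2$ mutually orthogonal Latin squares of order $k$. It is classical that such a set extends to $k-1$ squares, and hence gives a projective plane of order $k$, see~\cite{CD}.
\end{proof}

\subsection{Relabeling an array}\label{label section}

Let $p=k^3$, and suppose that an $(m-1,k)$-array exists. For each $a\in[m]$, take a copy of it with rows indexed by $[p]$ and columns indexed by $[m]\setminus\{a\}$. Identify the symbols of each column with $\Z_k$, and let $\phi_{ab}(i)\in\Z_k$ be the entry in row $i$ and column $b$ of the copy belonging to $a$.

Let $A\subseteq[m]$, and let $(I_a)_{a\in A}$ be nonempty subsets of $[p]$. Put $s_{ab}\coloneqq\spn(\phi_{ab}(I_a))$. We say that $b$ \emph{dominates} $a$ if $s_{ab}=1$. A pair $\{a,b\}$ is \emph{balanced} if
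\[
s_{ab},s_{ba}\ge2\qquad\text{and}\qquad s_{ab}+s_{ba}\le k/2+3.
\]
The family $(I_a)$ is \emph{compatible} if every pair in $A$ is balanced or has one member dominating the other.

\begin{lemma}\label{compatible}
Let $k$ be sufficiently large and $4\le m\le2k$. The symbols can be identified with $\Z_k$ so that every compatible family satisfies
\[
\sum_{a\in A}|I_a|\le k^3+k^2+k+m-3.
\]
\end{lemma}

\begin{proof}
Choose all $m(m-1)$ identifications independently and uniformly, and let $n_0\coloneqq\lceil30\log k\rceil$. We first show that with high probability the following two properties hold.
\begin{itemize}
\item[(P1)] Choose a set $A'$ of $n_0$ indices. For each $a\in A'$, choose two rows of its array that differ in every column $b\in A'\setminus\{a\}$, and let $D_{ab}$ be the cyclic distance between their entries in that column. Then $D_{ab}+D_{ba}>k/2+1$ for some distinct $a,b\in A'$.
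\item[(P2)] Let $Q$ be the set of $k$ rows with prescribed entries in two columns of one array. Let $B$ be a set of at most $n_0$ further columns, and for $b\in B$ let $J_b$ be a cyclic interval of size $\lfloor k/2\rfloor+1$. Then at most $2^{-|B|}k+k^{3/4}$ rows of $Q$ have their entry in column $b$ in $J_b$ for all $b\in B$.
\end{itemize}

For a fixed choice in (P1), the differences between the entries are independent and uniform on $\Z_k\setminus\{0\}$. Each pair has $D_{ab}+D_{ba}\le k/2+1$ with probability $1/2+o(1)$. So (P1) fails with probability at most $(2k^7)^{n_0}(2/3)^{\binom{n_0}2}=o(1)$.

For (P2), expose the columns of $B$ one at a time. Each is a uniformly random bijection from $Q$ to $\Z_k$. If $y$ rows have survived so far, then the number surviving the next column is hypergeometric with mean at most $y/2+1$. By Hoeffding's inequality~\cite{Hoeffding}, it exceeds its mean by $k^{2/3}$ with probability at most $\exp(-2k^{1/3})$. If this never happens, then at most $2^{-|B|}k+2(k^{2/3}+1)$ rows survive. There are $\exp(O(\log^2k))$ choices in (P2), so the union bound applies.

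Fix identifications satisfying (P1) and (P2), and a compatible family. It suffices to prove that
\begin{equation}\label{excess}
\sum_{a\in A}(|I_a|-1)\le(k^3-1)+(k^2-1)+(k-1).
\end{equation}
Repeatedly remove from $A$ an index that dominates all the other remaining indices, stopping after three removals or when there is no such index. After $3-j$ removals, each remaining $I_a$ lies in a set $Q_a$ of $k^j$ rows, given by prescribed entries in the removed columns. On a uniformly random row of $Q_a$, any $j$ other columns are independent and uniform.

The removed indices contribute at most $k^3-1$, $k^2-1$ and $k-1$ to \eqref{excess}, in this order. We are done if no index remains, or if $j=0$, since the remaining sets are then singletons. Otherwise, let $A$ now denote the set of remaining indices. None of them dominates all the others, and it is enough to show that
\begin{equation}\label{remainder}
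\sum_{a\in A}(|I_a|-1)\le k^j-1.
\end{equation}

\noindent\textit{Case 1: $j=1$.} Let $A'\coloneqq\{a\in A:|I_a|\ge2\}$ and $n\coloneqq|A'|$. Every remaining column is injective on $Q_a$, so all pairs in $A'$ are balanced. If $n\le1$, then \eqref{remainder} is clear. If $n=2$, then the two sets have at most $k/2+3$ elements in total. Suppose that $n\ge3$. Choosing two rows in each $I_a$, we get $n<n_0$ from (P1). Balanced pairs have $s_{ab}\le k/2+1$, so (P2) gives
\[
\sum_{a\in A'}|I_a|\le n\big(2^{-(n-1)}k+k^{3/4}\big)\le\frac34k+n_0k^{3/4}<k.
\]

\noindent\textit{Case 2: $j\ge2$.} Put $w_a\coloneqq|I_a|/k^j$ and $\tau_{ab}\coloneqq k/s_{ab}-1$. Note that $w_a\le s_{ab}/k$. Fix $a$, and choose a row of $Q_a$ uniformly. For $b\in A\setminus\{a\}$, fix a shortest interval containing $\phi_{ab}(I_a)$, and let $X_b$ indicate that the entry in column $b$ lies in it. The variables $X_b$ are pairwise independent. Thus $Z\coloneqq\sum_b(kX_b/s_{ab}-1)$ has mean $0$ and variance $\tau\coloneqq\sum_b\tau_{ab}$, and it equals $\tau$ on $I_a$. Hence $w_a(1+\tau)^2\le\E[(1+Z)^2]=1+\tau$, that is,
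\begin{equation}\label{second moment}
w_a\Big(1+\sum_{b\in A\setminus\{a\}}\tau_{ab}\Big)\le1.
\end{equation}

Call a pair \emph{good} if $w_a^2\tau_{ab}+w_b^2\tau_{ba}\ge5.8\,w_aw_b$. Every balanced pair is good by the AM-GM inequality, because
\[
\tau_{ab}\tau_{ba}=1+\frac{k(k-s_{ab}-s_{ba})}{s_{ab}s_{ba}}\ge9-o(1).
\]
Suppose that all pairs in a nonempty set $A'\subseteq A$ are good, and let $S\coloneqq\sum_{a\in A'}w_a$. Multiplying \eqref{second moment} by $w_a$ and summing over $A'$ gives $S\ge2.9S^2-1.9\sum_{a\in A'}w_a^2$. Therefore
\begin{equation}\label{good sets}
S\le\frac{1+1.9\max_{a\in A'}w_a}{2.9}.
\end{equation}

Let $U$ be the set of indices that are not dominated by any index in $A$. All pairs in $U$ are balanced. If $|U|=1$, then its member also belongs to a balanced pair, since it fails to dominate some index. So the total weight of $U$ is at most $1/2+o(1)$ when $|U|\le2$. If $|U|\ge3$, then $\tau_{ab}\ge1-o(1)$ within $U$, and \eqref{second moment} gives $w_a\le1/3+o(1)$ on $U$. By \eqref{good sets}, the total weight of $U$ is at most $0.57$.

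Every index outside $U$ has $w_a\le1/k$. Those with $w_a\le k^{-3/2}$ have total weight $o(1)$. Among the others, every pair is good. Indeed, if such a pair is not balanced, then we may assume that $\tau_{ab}=k-1$, and so $w_a^2\tau_{ab}\ge(k-1)k^{-1/2}w_aw_b$. By \eqref{good sets}, these indices have total weight at most $0.35$. Altogether $\sum_{a\in A}w_a<1$, which proves \eqref{remainder}.
\end{proof}

\subsection{From arrays to graphs}\label{construction section}

As in the complex Bollob\'as-Erd\H{o}s graph of~\cite{LRSS}, a cross edge will mean that an inner product lies in a sector. The array determines the cliques inside the parts.

\begin{proposition}\label{lower}
Let $k$ be sufficiently large and $4\le m\le2k$. If an $(m-1,k)$-array exists, then
\[
\varrho_{k^3}(k^3+k^2+k+m-2)\ge\frac1k\Big(1-\frac1m\Big).
\]
\end{proposition}

\begin{proof}
Let $p=k^3$ and take the maps $\phi_{ab}$ from Lemma~\ref{compatible}. Fix $\delta>0$, let $R$ be given by Lemma~\ref{concentration}, and let $D$ be large. For $a\in[m]$, let $\Omega_a$ be the space of vectors $x=(x^b)_{b\ne a}$ with $x^b\in\C^D$, carrying the standard Gaussian measure. For $i\in[p]$, define a measure-preserving isometry of $\Omega_a$ by
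\[
\Theta_{a,i}(x)\coloneqq\big(\zeta^{\phi_{ab}(i)}x^b\big)_{b\ne a}.
\]
A tuple $(x_1,\dots,x_p)\in\Omega_a^p$ is a \emph{block} if there is a $z\in\Omega_a$ with $\|x_i-\Theta_{a,i}(z)\|\le R$ for every $i$.

Partition $\Omega_a$, apart from a set of measure at most $\delta$, into a finite number $N$ of cells of diameter at most $1$. Let $n$ be large, and let $V_a$ consist of $n$ independent random points of $\Omega_a$. We define a graph $G$ on the disjoint union of $V_1,\dots,V_m$.

\medskip
\noindent$\bullet$ On each $V_a$, take a family $\mathcal E$ from Lemma~\ref{sparse} with $\eta=\delta/N$. Place a copy of $K_p$ on every tuple of $\mathcal E$ that is a block.

\medskip
\noindent$\bullet$ For $a<b$, join $x\in V_a$ to $y\in V_b$ if $C$ contains the closed disc of radius $R^2$ centered at $\langle x^b,y^a\rangle$. The inner product is linear in its first argument.

\medskip
\noindent\textit{The number of edges.} As $D\to\infty$, the variable $\langle x^b,y^a\rangle/\sqrt D$ converges in distribution to a nondegenerate rotation-invariant Gaussian variable, while $R$ stays fixed. So the probability of a cross edge tends to $1/k$. For large $D$ and then large $n$, the law of large numbers lets us fix the points so that $d(V_a,V_b)\ge1/k-\delta$ for all $a\ne b$, and so that the proportion of $V_a$ in any union of cells is within $\delta/2$ of its measure.

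\medskip
\noindent\textit{The $p$-independence number.} Let $U\subseteq V_a$ with $|U|\ge4\delta n$. Call a cell \emph{popular} if it contains at least $\eta n$ points of $U$. At most $2\delta n$ points of $U$ lie in no cell, and at most $\delta n$ lie in unpopular cells. Hence the union $Y$ of the popular cells has measure at least $\delta/2$.

By Lemma~\ref{concentration} and the union bound, there is a $z$ such that every $\Theta_{a,i}(z)$ is at distance less than $R-1$ from $Y$. Thus there are popular cells $Y_1,\dots,Y_p$ for which every member of $Y_1\times\dots\times Y_p$ is a block. By Lemma~\ref{sparse}(ii), the set $U$ contains a $K_p$. It follows that $\alpha_p(G)\le4\delta mn$.

\medskip
\noindent\textit{The clique number.} Let $K$ be a clique of $G$, and let $A\coloneqq\{a:K\cap V_a\ne\emptyset\}$. By Lemma~\ref{sparse}(i), if $K\cap V_a$ has at least two vertices, then it lies in a single block. So there are $z_a\in\Omega_a$ and $I_a\subseteq[p]$ with $|I_a|=|K\cap V_a|$ such that the vertices of $K\cap V_a$ are
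\[
x_{a,i}=\Theta_{a,i}(z_a+e_{a,i}),\qquad i\in I_a,\quad\|e_{a,i}\|\le R.
\]
A single vertex can also be written in this form.

Fix $a<b$ in $A$. For $i\in I_a$ and $j\in I_b$, put $u_i\coloneqq\langle z_a^b+e_{a,i}^b,z_b^a\rangle$ and $v_j\coloneqq\langle z_a^b,e_{b,j}^a\rangle$. Then
\[
\langle x_{a,i}^b,x_{b,j}^a\rangle=\zeta^{\phi_{ab}(i)-\phi_{ba}(j)}\big(u_i+v_j+\langle e_{a,i}^b,e_{b,j}^a\rangle\big).
\]
The last inner product has absolute value at most $R^2$. Since the two vertices are adjacent, we get $\zeta^{\phi_{ab}(i)-\phi_{ba}(j)}(u_i+v_j)\in C$. Choose one row for each symbol of $\phi_{ab}(I_a)$ and of $\phi_{ba}(I_b)$. By Lemma~\ref{sector}, either one of $a,b$ dominates the other or the pair is balanced. Thus $(I_a)_{a\in A}$ is compatible, and Lemma~\ref{compatible} gives $|K|\le k^3+k^2+k+m-3$.

The graph $G$ has $mn$ vertices and at least $(1/k-\delta)\binom m2n^2$ edges. Letting $n\to\infty$ and then $\delta\to0$ completes the proof.
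\end{proof}

\subsection{Proofs of Theorems~\ref{plane theorem} and~\ref{array theorem} and Corollary~\ref{no formula}}

Theorem~\ref{array theorem} is the case $m=k+3$ of Propositions~\ref{upper} and~\ref{lower}. Theorem~\ref{plane theorem} follows from the case $m=k+2$, because a $(k+1,k)$-array exists for every prime power $k$~\cite{Bush}. Its rows are the polynomials of degree at most two over $\mathbb F_k$, and its columns record their $k$ values and their quadratic coefficient.

For Corollary~\ref{no formula}, let $p=k^3$ and $q=k^3+k^2+2k$, and fix a positive integer $M$. By Dirichlet's theorem, the progression $k\equiv1\pmod{4M}$ contains infinitely many primes. It also contains infinitely many products of two distinct primes congruent to $-1$ modulo $4M$. Such a product is not a sum of two squares, so by the Bruck-Ryser theorem it is not the order of a projective plane. Hence both equality and strict inequality occur infinitely often in Theorem~\ref{plane theorem} along this progression.

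For (i), give weight $1/k$ to every edge of $K_{k+2}$. In the definition of $\pi_p(q)$, every ordering gives the sum $k^3+k^2+k+(k-1)=q-1$. So $\pi_p(q)\ge\frac{k+1}{k(k+2)}$ for every $k\ge2$, and (i) follows.

For (ii), note that $(p,q)$ is constant modulo $M$ along the progression. If $f$ is semialgebraic, then the real solutions $k$ of $f(k^3,k^3+k^2+2k)=\frac{k+1}{k(k+2)}$ form a finite union of points and intervals. The equation therefore holds for all large $k$ or fails for all large $k$. So $f$ cannot agree with $\varrho_p(q)$ on this residue class. \qed

\section{Concluding Remarks}

We have not determined $\varrho_p(q)$ for all $p$ and $q$. By Theorem~\ref{array theorem}, doing so would decide, for every large $k$, whether a $(k+2,k)$-array exists. When the required geometry is missing, we prove only that the density drops, and the compactness argument in Proposition~\ref{reduction} gives no estimate for the loss.

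\begin{problem}
If there is no projective plane of order $k$, how large is
\[
\frac{k+1}{k(k+2)}-\varrho_{k^3}(k^3+k^2+2k)\,?
\]
\end{problem}

There is also a gap between our two conditions for equality in Theorem~\ref{plane theorem}. A $(k+1,k)$-array, also known as a Laguerre plane of order $k$, is sufficient, and a projective plane of order $k$ is necessary. We do not know whether equality forces a Laguerre plane.

\end{document}
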